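\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\map}{\dashrightarrow}

\begin{document}

\title{Deformations of Moishezon varieties with enough canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar predicted that plurigenera are constant in small deformations of a Moishezon variety of general type with canonical singularities. We prove this, in every dimension, for varieties that are not covered by subvarieties of geometric genus at most $1$. The general case is left open.
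\end{abstract}

\maketitle

The geometric genus $p_g$ and the plurigenera $P_r$ of a compact, irreducible, reduced complex space mean those of a resolution. We say that a Moishezon variety $Y$ has \emph{enough canonical forms} if no nonempty open subset of $Y$ is covered by compact, irreducible, positive dimensional subvarieties $F\subset Y$ with $p_g(F)\le 1$. The case $F=Y$ is allowed. This is a bimeromorphic condition.

\begin{thm}\label{main}
Let $g:X\to S$ be a flat, proper morphism to an irreducible complex space, whose fibers are irreducible and have canonical singularities. Suppose that one fiber $X_0$ is Moishezon, and that $X_0$, or a connected finite \'etale cover of it, has enough canonical forms. Then
\begin{enumerate}
\item every fiber $X_s$ is of general type, hence Moishezon, and
\item $P_r(X_s)=P_r(X_0)$ for all $s\in S$ and $r\ge1$.
\end{enumerate}
\end{thm}

Small deformations of canonical singularities are canonical \cite[VI.5.2]{Nak}. So, for an arbitrary base, the conclusions hold near $0$ under assumptions on $X_0$ alone.

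\medskip

\emph{Comments \ref{main}.3.}
Koll\'ar \cite[Thm.~1]{Kol} proves the local invariance of plurigenera when $X_0$ is projective and of general type. He predicts that projectivity can be dropped. Theorem~\ref{main} is only a partial answer. A Moishezon variety is of general type exactly when it is not covered by positive dimensional subvarieties with $P_r\le1$ for \emph{all} $r$. Our hypothesis uses only $r=1$. It therefore implies general type, and it is strictly stronger.

Invariance of plurigenera is due to Siu \cite{Siu} and Nakayama \cite{Nak} for projective families of general type. For smooth K\"ahler families it is proved in \cite{LPWZ, HL}. Rao and Tsai \cite{RT} treat Moishezon families, but they assume that the nearby fibers are Moishezon or of general type. Here this is the main conclusion. It is not automatic, since small deformations of Moishezon manifolds need not even be bimeromorphic to K\"ahler manifolds \cite{Cam, LP}. The proofs in \cite{Kol, HL} start from a minimal model program on $X_0$, which is not available to us.

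When the canonical map of $X_0$ is generically finite, Theorem~\ref{main} follows quickly from \cite{RT} and the known invariance of $p_g$, see \cite[Sec.~3]{Kol}. The new point is that this argument can be iterated on the fibers of the canonical map. These fibers degenerate to reducible varieties even if $g$ is smooth. Thus we need a statement about arbitrary degenerations.

\begin{thm}\label{degen}
Let $g:X\to\DD$ be a flat, proper morphism from a normal complex space to a disc, with connected fibers of dimension $n$. Suppose that every irreducible component of $X_0$ is Moishezon, and let $Y$ be one of them. Then there is an integer $0\le b\le n$ such that the following hold for all small $t\ne0$.
\begin{enumerate}
\item The algebraic dimension of $X_t$ is at least $b$.
\item If $b<n$, then a nonempty open subset of $Y$ is covered by compact subvarieties of dimension $n-b$ with $p_g\le1$.
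\item If $Y$ has enough canonical forms, then $X_t$ is of general type.
\end{enumerate}
\end{thm}

No fiber is assumed projective or K\"ahler, and there is no condition on the singularities of $X_0$. Theorem~\ref{degen} is proved in Paragraph~\ref{degen.pf}, and Theorem~\ref{main} in Paragraph~\ref{main.pf}.

The Hodge theoretic input is classical. It is the base change argument of Du~Bois and Jarraud \cite{DJ}, together with the extension of canonical forms by zero that underlies the inequality for $p_g$ in semistable degenerations, cf.\ \cite{Ste, Cle}.

\section{Examples and consequences}

The hypothesis of Theorem~\ref{main} can be checked by taking canonical maps repeatedly.

\begin{lem}\label{crit}
Let $Y$ be a Moishezon variety with $p_g(Y)\ge2$. Suppose that the irreducible components of a general fiber of its canonical map have enough canonical forms. (This holds if they are points.) Then $Y$ has enough canonical forms.
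\end{lem}

\begin{proof}
We may take $Y$ smooth and projective, with canonical map $\phi$ a morphism. The subvarieties of $Y$ form countably many algebraic families. After stratifying, each family has a simultaneous resolution, so $p_g$ is constant in it.

Suppose that $Y$ does not have enough canonical forms. Then one of the families with $p_g\le1$ and positive dimensional members dominates $Y$. Cutting down its base and resolving, we get a smooth projective $V$, a generically finite surjection $\pi:V\to Y$, and a fibration of $V$ whose general fiber $F$ has $\dim F>0$ and $p_g(F)\le1$.

A basis of $H^0(Y,\omega_Y)$ pulls back to nonzero sections of $\omega_V|_F\cong\omega_F$. These are proportional, so $\phi\circ\pi$ is constant on $F$. Hence an open subset of a general fiber of $\phi$ is covered by the subvarieties $\pi(F)$. Since $p_g(\pi(F))\le p_g(F)\le1$, this is a contradiction.
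\end{proof}

\begin{cor}\label{codim1}
Let $X_0$ be an $n$-dimensional Moishezon variety of general type with canonical singularities. If the image of its canonical map has dimension at least $\max\{1,n-1\}$, then all small deformations of $X_0$ are of general type and have the same plurigenera as $X_0$.
\end{cor}

\begin{proof}
The components of a general fiber of the canonical map are points or curves of geometric genus at least $2$. Apply Lemma~\ref{crit} and Theorem~\ref{main}.
\end{proof}

\begin{exmp}
The fibers of the canonical map can also be large. Let $T_1,\dots,T_k$ be surfaces of general type whose canonical images are curves, see \cite{Bea}. The components of a general fiber of the canonical map of $T_1\times\dots\times T_k$ are birational to products of $k$ curves of genus at least $2$. Two applications of Lemma~\ref{crit} show that Theorem~\ref{main} applies to every compact complex manifold that is bimeromorphic to $T_1\times\dots\times T_k$.
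\end{exmp}

\begin{exmp}
The bound in Theorem~\ref{degen} can be attained. Let $B$ be a product of $b$ curves of genus at least $2$. Let $A\to\DD$ be a family of complex tori of dimension $d\ge2$, such that $A_0$ is projective and the very general $A_t$ has algebraic dimension $0$. Set $X=B\times A$. The very general $X_t$ has algebraic dimension $b$. By the proof of Lemma~\ref{crit}, the members of a covering family of $X_0$ with $p_g\le1$ lie in fibers of $X_0\to B$. So their largest possible dimension is $d=n-b$.
\end{exmp}

\section{Relative canonical forms}

We shrink discs around $0$ without further mention. We use the following properties of Moishezon varieties, see \cite{Uen, DGMS}. A compact subvariety of a Moishezon variety is Moishezon. So is a variety that admits a projective morphism to a Moishezon variety. On a Moishezon manifold $M$, holomorphic forms are closed, and taking Dolbeault classes gives isomorphisms
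\begin{equation}\label{hodge}
\overline{H^0(M,\Omega^q_M)}\cong H^q(M,\OO_M).
\tag{$*$}
\end{equation}

\begin{defn}\label{model}
Let $g:X\to\DD$ and $Y$ be as in Theorem~\ref{degen}. A \emph{model of rank $b$} is a triple $(X',Y',f)$ of the following kind.
\begin{enumerate}
\item $g':X'\to\DD$ is obtained from $g$ by finitely many base changes $t\mapsto t^m$, normalizations and projective modifications. Moreover, $X'$ is smooth, $X'_0$ is a reduced simple normal crossing divisor, and the other fibers are smooth.
\item $Y'$ is an irreducible component of $X'_0$ that maps onto $Y$.
\item $f:X'\to(\PP^1)^b$ is a morphism whose restriction to $Y'$ is surjective.
\end{enumerate}

Models of rank $0$ exist by resolution of singularities and semistable reduction \cite{KKMS}. (The latter is a toroidal construction, and it applies near a compact fiber of an analytic family.) The rank is at most $n$.

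The map $X'\to X$ is a composite of projective morphisms, so every compact subvariety of $X'_0$ is Moishezon. For small $t\ne0$, the fiber $X'_t$ is connected and bimeromorphic to the corresponding fiber of $g$.
\end{defn}

\begin{say}[Proof of Theorem~\ref{degen}]\label{degen.pf}
Choose a model $(X',Y',f)$ of maximal rank $b$. Set $P=(\PP^1)^b$ and
$$
h=(f,g'):X'\to P\times\DD.
$$
The image of $h$ is irreducible and properly contains $P\times\{0\}$, so $h$ is surjective. Thus every $X'_t$ maps onto $P$. This proves (1).

\medskip

\emph{Proof of (2).} Suppose that $d:=n-b>0$. By a stratum of $X'_0$ we mean a connected component of an intersection of irreducible components. Let $P^\circ\subset P$ be a dense Zariski open set over which $f$ is a submersion on every stratum. In particular, $P^\circ$ avoids the images of the strata that do not dominate $P$.

Fix $p\in P^\circ$ and put $E=h^{-1}(p,0)$. Near any point of $E$ there are coordinates $x_0,\dots,x_d,y_1,\dots,y_b$ on $X'$ in which
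$$
h(x,y)=(y_1,\dots,y_b,\;x_0\cdots x_k)\quad\text{for some } k\le d.
$$
So $h$ is flat over a neighborhood of $(p,0)$, and $E$ is a simple normal crossing variety of dimension $d$ whose strata are Moishezon. By Lemma~\ref{extend}, the restriction map
$$
(h_*\omega_{X'})_{(p,0)}\to H^0(E,\omega_E)
\eqno{(\ref{degen.pf}.1)}
$$
is surjective.

Let $F$ be a connected component of $Y'\cap E$. It is an irreducible component of $E$. We claim that $p_g(F)\le1$.

Suppose instead that $\eta_0,\eta_1\in H^0(F,\omega_F)$ are linearly independent. Let $D\subset F$ be the intersection of $F$ with the other components of $E$. Then $\omega_E|_F=\omega_F(D)$, and the $\eta_i$ are sections of this line bundle that vanish on $D$. They therefore extend by zero to sections of $\omega_E$.

Let $L$ be an ample line bundle on $P$. The sheaf $h_*\omega_{X'}$ is coherent, so $h_*\omega_{X'}\otimes L^N$ is globally generated over a smaller disc for $N\gg0$. By (\ref{degen.pf}.1) and the projection formula, there are sections
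$$
\sigma_0,\sigma_1\in H^0\bigl(X',\omega_{X'}\otimes f^*L^N\bigr)
\quad\text{with}\quad \sigma_i|_F=\eta_i,
$$
where we have trivialized the fiber of $L$ at $p$.

The meromorphic function $\varphi=\sigma_1/\sigma_0$ on $X'$ is holomorphic at a general point of $F$, and it is nonconstant on $F$. Since $f|_{Y'}$ is a submersion along $F$, the map $(f,\varphi)|_{Y'}$ has rank $b+1$ at a general point of $F$.

Now resolve the indeterminacy of $\varphi$ by a projective modification, and apply semistable reduction again. Some component of the new central fiber maps onto $Y'$, hence onto $(\PP^1)^{b+1}$. We have found a model of rank $b+1$. This contradiction proves the claim.

As $p$ varies, the varieties $F$ cover a dense open subset of $Y'$. The map $Y'\to Y$ is generically finite. If $F$ meets its \'etale locus, then the image of $F$ has dimension $d$ and geometric genus at most $p_g(F)\le1$. These images cover a nonempty open subset of $Y$, which proves (2).

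\medskip

\emph{Proof of (3).} If $Y$ has enough canonical forms, then $b=n$ by (2). So $h$ is generically finite. Let
$$
X'\to X^{\rm p}\to P\times\DD
$$
be its Stein factorization. Then $X^{\rm p}$ is normal and bimeromorphic to $X'$. It is finite over $P\times\DD$, hence projective over $\DD$.

Since $Y'$ maps onto $P\times\{0\}$, it is not contracted. So it is bimeromorphic to a component of $X^{\rm p}_0$. It is of general type, because it dominates $Y$ generically finitely. By Theorem~\ref{lsc}, the very general fiber of $g'$ is of general type. By upper semicontinuity of plurigenera in the smooth family over $\DD\setminus\{0\}$, so is every $X'_t$ with $t\ne0$.
\qed
\end{say}

It remains to supply the two results used above. The first is the argument of \cite{DJ}, written so that only the strata need to be algebraic.

\begin{lem}\label{extend}
Let $h:Z\to T$ be a flat, proper morphism of complex manifolds. Suppose that the fiber $E=Z_0$ is a reduced simple normal crossing variety whose strata are Moishezon. Then $(h_*\omega_{Z/T})_0\to H^0(E,\omega_E)$ is surjective.
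\end{lem}

\begin{proof}
We first show that $H^i(E,\CC)\to H^i(E,\OO_E)$ is surjective for every $i$. Let $E^{(k)}$ be the disjoint union of the $(k+1)$-fold intersections of components of $E$. Write $A^q$ and $A^{0,q}$ for spaces of smooth forms. There are maps of double complexes
$$
\overline{H^0\bigl(E^{(k)},\Omega^q\bigr)}
\hookrightarrow A^q\bigl(E^{(k)}\bigr)
\to A^{0,q}\bigl(E^{(k)}\bigr).
$$
In the $k$-direction, the differential is the alternating sum of the restrictions. In the $q$-direction, it is $0$, $d$ and $\bar\partial$, respectively.

By the Mayer--Vietoris resolutions of $\CC_E$ and $\OO_E$, the second map induces $H^i(E,\CC)\to H^i(E,\OO_E)$ on total cohomology. By \eqref{hodge}, the composite is a quasi-isomorphism for each fixed $k$, hence also on the total complexes. This gives the surjectivity.

Since $h$ is proper, $(R^ih_*\CC)_0=H^i(E,\CC)$. The map from this group to $H^i(E,\OO_E)$ factors through $(R^ih_*\OO_Z)_0$. Thus
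$$
(R^ih_*\OO_Z)_0\to H^i(E,\OO_E)
$$
is surjective for every $i$. By cohomology and base change \cite[Chap.~III]{BS}, the numbers $h^i(Z_t,\OO_{Z_t})$ are constant near $0$.

The fibers are local complete intersections, say of dimension $d$, with dualizing sheaves $\omega_{Z/T}|_{Z_t}$. By Serre duality, $h^0(Z_t,\omega_{Z_t})=h^d(Z_t,\OO_{Z_t})$ is constant near $0$. So $h_*\omega_{Z/T}$ commutes with base change there, by Grauert's theorem.
\end{proof}

\begin{thm}[{\cite[Sec.~VI.4]{Nak}, see also \cite{Tak}}]\label{lsc}
Let $Z\to\DD$ be a projective, surjective morphism with connected fibers, where $Z$ is a normal complex variety. If an irreducible component $W$ of $Z_0$ is of general type, then $P_r(W)\le P_r(Z_t)$ for every $r\ge1$ and very general $t$. \qed
\end{thm}

\section{Proof of Theorem~\ref{main}}

Theorem~\ref{degen} is used only in Step~1. The other two steps are the known argument for families whose very general fiber is of general type, cf.\ \cite{RT}.

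\begin{say}\label{main.pf}
Pulling back to a resolution of $S_{\rm red}$, we may assume that $S$ is a connected manifold.

Resolve $X$ and apply Grauert's semicontinuity theorem. We find that, outside a countable union of nowhere dense analytic subsets of $S$, each $P_r(X_s)$ has a constant value $\pi_r$. Call the points outside this union very general.

Through every $s\in S$ there is a disc, all but countably many points of which are very general. Write $X_\DD\to\DD$ for the restricted family, with origin at $s$. Its total space is normal, since it is flat over $\DD$ with normal fibers.

\medskip

\emph{Step 1. The very general fiber is of general type.}
Take such a disc through $0$. Let $Y\to X_0$ be a connected finite \'etale cover with enough canonical forms. A neighborhood of $X_0$ deformation retracts onto $X_0$. So, over a smaller disc, the cover extends to a finite \'etale cover $\widetilde X\to X_\DD$. Its central fiber $Y$ is connected and reduced, so the nearby fibers are connected.

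By (\ref{degen}.3), $\widetilde X_t$ is of general type for small $t\ne0$. Kodaira dimension is invariant under finite \'etale covers, so $X_t$ is also of general type.

\medskip

\emph{Step 2. $\pi_r\le P_r(X_s)$ for every $s$.}
Take such a disc through $s$. Pluricanonical forms on a resolution of $X_\DD$ give sections of the reflexive power $\omega_{X_\DD}^{[r]}$. Hence the locally free sheaf $g_*\omega_{X_\DD}^{[r]}$ has rank at least $\pi_r$. Its fiber at $s$ injects into $H^0\bigl(X_s,\omega_{X_\DD}^{[r]}|_{X_s}\bigr)$.

The restriction of a reflexive sheaf to the Cartier divisor $X_s$ is torsion free. Here it agrees with $\omega_{X_s}^{[r]}$ on the smooth locus, so it embeds in $\omega_{X_s}^{[r]}$. Since $X_s$ has canonical singularities, $h^0\bigl(X_s,\omega_{X_s}^{[r]}\bigr)=P_r(X_s)$. This proves the inequality. Together with Step~1, it gives (\ref{main}.1).

\medskip

\emph{Step 3. $P_r(X_s)\le\pi_r$ for every $s$.}
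Keep the disc through $s$, and let $\hat g:\widehat X\to\DD$ be a resolution of $X_\DD$. Choose a smooth fiber $\widehat X_t$ of general type, such that all the sheaves $\hat g_*\omega_{\widehat X}^m$ commute with base change at $t$. Only countably many $t$ are excluded.

For suitable $m$, the sections of $\omega_{\widehat X}^m$ then define a meromorphic map $X_\DD\map\PP^N\times\DD$ that is generically finite onto its image. By Stein factorization, $X_\DD$ is bimeromorphic over $\DD$ to a projective family. By Hironaka's Chow lemma \cite{Hir}, a normal projective modification $Z$ of this family dominates $X_\DD$.

Since $X_\DD$ is normal, $Z_s$ has a component that is bimeromorphic to $X_s$. It is of general type by Step~2. So Theorem~\ref{lsc} gives $P_r(X_s)\le\pi_r$. This proves (\ref{main}.2).
\qed
\end{say}

\section{Open problems}

Lemma~\ref{extend} extends canonical forms but not pluricanonical ones. So the argument in Paragraph~\ref{degen.pf} stops when it reaches a fiber with $p_g\le1$. The full prediction of \cite{Kol} would follow, by Steps~2 and~3, from a positive answer to the following.

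\begin{ques}\label{q}
In the setting of Theorem~\ref{degen}, suppose only that $Y$ is of general type. Is $X_t$ of general type for small $t\ne0$?
\end{ques}

\emph{Comments.} The first test case is a smooth, simply connected Moishezon threefold $X_0$ of general type with $p_g=0$. For such an $X_0$, our method does not produce a single nonconstant meromorphic function on $X_t$.

\begin{thebibliography}{DGMS75}

\bibitem[BS76]{BS}
C.~B\u anic\u a and O.~St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Bea79]{Bea}
A.~Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. \textbf{55} (1979), 121--140.

\bibitem[Cam91]{Cam}
F.~Campana, \emph{The class $\mathcal C$ is not stable by small deformations}, Math. Ann. \textbf{290} (1991), 19--30.

\bibitem[Cle77]{Cle}
C.~H. Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. \textbf{44} (1977), 215--290.

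\bibitem[DGMS75]{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem[DJ74]{DJ}
P.~Du~Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 745--747.

\bibitem[Hir75]{Hir}
H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem[HL26]{HL}
Z.~Hu and K.~Liu, \emph{Invariance of log plurigenera in families of compact K\"ahler manifolds}, arXiv:2611.34933, 2026.

\bibitem[KKMS73]{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math., vol.~339, Springer, 1973.

\bibitem[Kol21]{Kol}
J.~Koll\'ar, \emph{Deformations of varieties of general type}, arXiv:2101.10986, 2021.

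\bibitem[LP92]{LP}
C.~LeBrun and Y.~S. Poon, \emph{Twistors, K\"ahler manifolds, and bimeromorphic geometry II}, J. Amer. Math. Soc. \textbf{5} (1992), 317--325.

\bibitem[LPWZ26]{LPWZ}
Y.~Li, M.~P\u aun, Z.~Wang, and X.~Zhou, \emph{Psh variation of singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth K\"ahler families}, arXiv:2610.07826, 2026.

\bibitem[Nak04]{Nak}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs, vol.~14, Mathematical Society of Japan, 2004.

\bibitem[RT20]{RT}
S.~Rao and I-H. Tsai, \emph{Invariance of plurigenera and Chow-type lemma}, arXiv:2011.03306, 2020.

\bibitem[Siu98]{Siu}
Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Ste76]{Ste}
J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\bibitem[Tak07]{Tak}
S.~Takayama, \emph{On the invariance and the lower semi-continuity of plurigenera of algebraic varieties}, J. Algebraic Geom. \textbf{16} (2007), 1--18.

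\bibitem[Uen75]{Uen}
K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math., vol.~439, Springer, 1975.

\end{thebibliography}

\end{document}
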